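\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\qH{{\mathbb H}}
\newcommand\qO{{\mathbb O}}
\newcommand\F{{\mathbb F}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fc{{\mathfrak c}}
\newcommand\ff{{\mathfrak f}}
\newcommand\g{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fl{{\mathfrak l}}
\newcommand\m{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fr{{\mathfrak r}}
\newcommand\fs{{\mathfrak s}}
\newcommand\fu{{\mathfrak u}}
\newcommand\fv{{\mathfrak v}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\su{{\mathfrak{su}}}
\newcommand\spin{{\mathfrak{spin}}}
\newcommand\fsp{{\mathfrak{sp}}}
\newcommand\SO{{\rm SO}}
\newcommand\SU{{\rm SU}}
\newcommand\U{{\rm U}}
\newcommand\Sp{{\rm Sp}}
\newcommand\Spin{{\rm Spin}}
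\newcommand\Ad{{\rm Ad}}
\newcommand\ad{{\rm ad}}
\newcommand\End{{\rm End}}
\newcommand\Ima{\operatorname{Im}}
\newcommand\rad{\operatorname{rad}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{\bf Remark}

\begin{document}

\title{Manifolds with polar isotropy representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C30, 22E46, 57S15}
\keywords{homogeneous spaces, isotropy representation, polar actions}

\begin{abstract}
We classify the simply connected Riemannian homogeneous spaces $G/K$ with polar isotropy representation, for every cohomogeneity and every Lie group~$G$. We also determine those on which the isotropy action is polar.
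\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

Throughout, $M=G/K$ is a simply connected Riemannian homogeneous space, where $G$ is a closed connected group of isometries and $K$ is the stabilizer of a point~$o$. Thus $K$ is compact and connected. It acts on $M$ by the \emph{isotropy action} and on $T_oM$ by the \emph{isotropy representation}. An isometric action is \emph{polar} if some complete connected immersed submanifold, a \emph{section}, meets all orbits and always does so orthogonally.

Kollross and Samiou~\cite{ks} classified the spaces whose isotropy representation has cohomogeneity two. Every representation of cohomogeneity at most two is polar, and so are the isotropy representations of symmetric spaces of any rank. This suggests replacing the bound on the cohomogeneity by polarity.

So far this has been done for special groups~$G$. Kollross and Podest\`a~\cite{kp} treated compact semisimple groups. D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Kollross~\cite{ddk} treated non-compact semisimple groups, generalized Heisenberg groups and Damek--Ricci spaces. In this article we allow $G$ to be arbitrary. We show that all examples are obtained by attaching blocks of two kinds to a Lie algebra.

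A \emph{semisimple block} is a pair of Lie algebras from Table~\ref{TS}. There $\fs_n$ stands for either $\fsp(n+1)$ or $\fsp(n,1)$, and $\fs_0=\fsp(1)$. These pairs occur in \cite{kp,ddk}.

\begin{table}[h]
\begin{tabular}{|c|c|c|}\hline
No. & Pair & Isotropy module\\ \hline\hline
S1 & irreducible Riemannian symmetric pair & irreducible\\ \hline
S2 & $(\fs_n,\ \fsp(n))$ & $\qH^n\oplus\R\oplus\R\oplus\R$\\ \hline
S3 & $(\fs_n,\ \fsp(n)\oplus\fu(1))$ & $\qH^n\oplus\R^2$\\ \hline
S4 & $(\fs_n\oplus\fs_m,\ \fsp(n)\oplus\fsp(m)\oplus\Delta\fsp(1))$ & $\qH^n\oplus\qH^m\oplus\R^3$\\ \hline
S5 & $(\spin(9),\spin(7))$, $(\spin(8,1),\spin(7))$ & $\R^8\oplus\R^7$\\ \hline
\end{tabular}\vspace{1em}
\caption{Semisimple blocks, $n\ge1$, $m\ge0$}\label{TS}
\end{table}

A \emph{nilpotent block} $b$ consists of the data in one row of Table~\ref{TN}, together with a sign $\varepsilon_a=\pm1$ for each summand $W_a=\F^{n_a}$ of~$W$. Let $Z'$ be the orthogonal complement of $Z$ in $\Ima\F$. For $x,y\in W_a$ write
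$$
\Ima(x^*y)=\omega(x,y)+\omega'(x,y)\in Z\oplus Z'.
$$
The group $K_b$ acts on $W\oplus Z$ in the standard way, so that $\omega$ is equivariant and $\omega'$ is invariant.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}\hline
No. & $\F$ & $W$ & $Z\subseteq\Ima\F$ & $K_b$ & $D_b$\\ \hline\hline
N1 & $\R$ & $\R^n$, $n\ge2$ & $0$ & $\SO(n)$ & $\R$\\ \hline
N2 & $\C$ & $\C^n$ & $0$ & $\U(n)$ & $\R$\\ \hline
N3 & $\qH$ & $\qH^n$ & $0$ & $\Sp(n)$ & $\qH$\\ \hline
N4 & $\qH$ & $\qH^{n_1}\oplus\dots\oplus\qH^{n_s}$ & ${\rm i}^\perp$ & $\U(1)\cdot\prod\Sp(n_a)$ & $\R$\\ \hline
N5 & $\qH$ & $\qH^{n_1}\oplus\dots\oplus\qH^{n_s}$ & $\Ima\qH$ & $\Sp(1)\cdot\prod\Sp(n_a)$ & $\R$\\ \hline
N6 & $\qO$ & $\qO$ & ${\rm i}^\perp$ & $\Spin(6)$ & $\R$\\ \hline
N7 & $\qO$ & $\qO$ & $\Ima\qO$ & $\Spin(7)$ & $\R$\\ \hline
\end{tabular}\vspace{1em}
\caption{Nilpotent blocks}\label{TN}
\end{table}

Take a real Lie algebra $\fl$, a direct sum $(\fa,\fu)$ of semisimple blocks and finitely many nilpotent blocks. Any of these may be absent. Choose
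\begin{enumerate}[(M1)]
\item for each nilpotent block, a Lie algebra homomorphism $\lambda\colon\fl\to D_b$, where $D_b$ carries the commutator bracket;
\item for each summand $W_a$ of each nilpotent block, a linear map $\beta_a\colon Z'\to\fl$ with $[X,\beta_a(q)]=\beta_a\big(\lambda(X)q+q\overline{\lambda(X)}\big)$ for all $X\in\fl$;
\item a linear map $\varphi$ from $\fu$ to the center of $\fl$ which vanishes on $[\fu,\fu]$.
\end{enumerate}
We require that every $\lambda$ vanishes on the image of $\varphi$ and on the images of the maps $\beta_a$ of all blocks. Extend the bracket of $\fl$ to $\fr=\fl\oplus\bigoplus_b(W\oplus Z)$ by
\begin{equation}\label{model}
\begin{gathered}
{}[X,x]=x\,\overline{\lambda(X)},\qquad [X,z]=2\lambda(X)z,\\
[x,y]=\varepsilon_a\,\omega(x,y)+\beta_a(\omega'(x,y))
\end{gathered}
\end{equation}
for $X\in\fl$, $x,y\in W_a$ and $z\in Z$. All remaining brackets are zero. With $\fk_N=\bigoplus_b\fk_b$, acting trivially on~$\fl$, put
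$$
\hat\g=\fa\oplus(\fk_N\ltimes\fr),\qquad
\hat\fk=\{U-\varphi(U)\mid U\in\fu\}\oplus\fk_N .
$$
Let $\hat G$ be the simply connected group with Lie algebra $\hat\g$, and let $\hat K$ be the connected subgroup with Lie algebra~$\hat\fk$. If $\hat K$ is closed (see Remark~\ref{closed}), we call $\hat G/\hat K$, with any invariant metric, a \emph{model space}.

\begin{theorem}\label{main}
Let $M=G/K$ be a simply connected Riemannian homogeneous space with polar isotropy representation. Then $M$ is isometric to a model space $\hat G/\hat K$. The isometry can be chosen so that $G$ lies in the image of $\hat G$, and $K$ and $\hat K$ have the same invariant subspaces in $T_oM$. Conversely, every model space has polar isotropy representation.
\end{theorem}

The arbitrary Lie algebra $\fl$ cannot be avoided, since trivial representations are polar. In the absence of fixed vectors we get a short list.

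\begin{corollary}\label{nofix}
Assume in addition that $M$ is de~Rham irreducible and that $K$ fixes no nonzero vector of $T_oM$. Then $M$ is one of the following, with an invariant metric.
\begin{enumerate}
\item An irreducible symmetric space.
\item A homogeneous space of type {\rm S3}, {\rm S4} or {\rm S5}.
\item A two-step nilpotent group with Lie algebra $W\oplus Z$ of type {\rm N4}, {\rm N5}, {\rm N6} or {\rm N7}, the metric being left invariant and $K_b$-invariant.
\end{enumerate}
\end{corollary}

The families N4 and N5 have cohomogeneity $s+1$, which is unbounded. Remark~\ref{cohtwo} explains how the main theorem of~\cite{ks} is recovered.

Polarity of the isotropy action is a stronger condition. For compact semisimple $G$ it forces $M$ to be symmetric, apart from group factors on which $K$ acts trivially \cite{kp,ddk}. Partial results for non-compact groups are in~\cite{ddk}. We settle the general case.

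\begin{theorem}\label{action}
Let $M=G/K$ be a simply connected Riemannian homogeneous space on which $K$ acts polarly. Then $M$ is isometric to
\begin{equation}\label{warp}
S\times\Big(L\times\R^{d_1}\times\dots\times\R^{d_s},\ \ g_L+\sum_{i=1}^s e^{-2\chi_i}|dx_i|^2\Big),\qquad s\ge0.
\end{equation}
Here $S$ is a symmetric space, $L$ is a Lie group with left invariant metric $g_L$ on which $K$ acts trivially, and the $\chi_i\colon L\to\R$ are homomorphisms. Conversely, every space \eqref{warp} has a transitive isometry group whose isotropy group contains $\prod\SO(d_i)$ and acts polarly.

In particular, if $K$ acts polarly, then $M$ is symmetric in each of the following cases: $K$ fixes no nonzero vector of $T_oM$; or $G$ is semisimple, $K$ is nontrivial and $M$ is de~Rham irreducible.
\end{theorem}

The warped factor need not be symmetric. For example, the metric $dt^2+e^{2t}|dx|^2+e^{4t}|dy|^2$ on $\R\times\R^2\times\R^2$ has negative non-constant curvature in odd dimension, so it is irreducible and not symmetric. Non-symmetric examples for a closely related notion of section were given in~\cite{ks2}. The point of Theorem~\ref{action} is that \eqref{warp} exhausts all possibilities.

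In Section~\ref{tensors} we show that two nontrivial summands of a polar representation can interact only through a Clifford multiplication, of which there are four kinds. Section~\ref{structure} uses the Killing form to separate $\g$ into a semisimple and a nilpotent part. Theorem~\ref{main} is proved in Section~\ref{class} and Theorem~\ref{action} in Section~\ref{polaraction}.

\section{Invariant tensors of polar representations}\label{tensors}

Let $\m=\m_0\oplus\m_1\oplus\dots\oplus\m_r$ be a polar representation of a compact connected group~$K$. Here $\m_0$ is the fixed space and $\m_1,\dots,\m_r$ are irreducible. Let $K_i$ be the image of $K$ in $\SO(\m_i)$. We use two known results.

\smallskip\noindent
{\bf(P1)} \cite[Theorem 4]{dadok} Each $\m_i$ is polar, and the orbit through $\sum x_i$ is the product of the orbits $Kx_i\subset\m_i$.

\smallskip\noindent
{\bf(P2)} \cite{dadok,eh} Let $i\ge1$ and suppose $\m_i$ has cohomogeneity at least two. Then $K_i$ lies in the connected isotropy group $K_i^*$ of an irreducible symmetric space and has the same orbits. The proper closed connected subgroups of such groups $K_i^*$ having the same orbits are
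\begin{gather*}
\SO(2)\times{\rm G}_2\ \text{on }\R^2\otimes\R^7,\qquad
\SO(p)\times\Spin(7)\ \text{on }\R^p\otimes\R^8\ (p=2,3),\\
\SU(p)\times\SU(q)\ \text{on }\C^p\otimes\C^q\ (2\le p<q),\\
\SU(n)\ \text{on }\Lambda^2\C^n\ (n\ge5\text{ odd}),\qquad
\Spin(10)\ \text{on }\C^{16}.
\end{gather*}
We only need the following consequence. Each of these groups has the same commutant as $K_i^*$. This commutant is $\R$ or $\C$, and its skew-symmetric part lies in the Lie algebra of~$K_i^*$.

\begin{lemma}\label{inv}
Let $f$ be a $K$-invariant polynomial on $\m$ and let $i\ge1$. If $f$ is linear in $x_i$, then $f=0$. If $f$ is homogeneous quadratic in $x_i$, then $f$ is $|x_i|^2$ times a polynomial in the other variables. In particular, $\m_1,\dots,\m_r$ are pairwise inequivalent.
\end{lemma}

\begin{proof}
By (P1), $f$ is a $K$-invariant function of $x_i$ when the other variables are held fixed. The irreducible module $\m_i$ has no nonzero invariant linear form and, up to scale, one invariant quadratic form. An equivalence $\m_i\cong\m_j$ would give a nonzero invariant which is linear in~$x_i$.
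\end{proof}

For distinct $i,j\ge1$ we write $j\to i$ if there is a nonzero equivariant map $J\colon\m_j\to\so(\m_i)$. We then call $\m_j$ a \emph{source} and $\m_i$ a \emph{target}. The representations in the next proposition are the four that are treated by means of Clifford modules in \cite[Section 4.3]{ks}.

\begin{proposition}\label{cliff}
Let $j\to i$. Then $J_z^2=-c|z|^2$ for a constant $c>0$, we have $K_j=\SO(\m_j)$, and one of the following holds.
$$
\begin{array}{|c|c|c|c|}\hline
K_i&\dim\m_i&\dim\m_j&\fk_i+J(\m_j)\\ \hline\hline
\Sp(n)\cdot\U(1)&4n&2&\fsp(n)\oplus\fsp(1)\\ \hline
\Sp(n)\cdot\Sp(1)&4n&3&\fsp(n)\oplus\fsp(1)\\ \hline
\SU(4)&8&6&\text{of dimension }21\\ \hline
\Spin(7)&8&7&\so(8)\\ \hline
\end{array}
$$
In the first two rows $J(\m_j)\subseteq\fsp(1)$. No source is a target, every target has exactly one source, and a source of dimension $6$ or $7$ has exactly one target.
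\end{proposition}

\begin{proof}
Lemma~\ref{inv} gives $|J_zx|^2=c|z|^2|x|^2$ with $c>0$. This is the first claim. Since $J_zx\perp x$, it also gives $\dim\m_j<\dim\m_i$.

Let $z\ne0$. By (P1) the identity component $K_z^0$ of its stabilizer has the same orbits on $\m_i$ as~$K$. It commutes with $J_z$, whereas $K$ does not. By (P2), $\m_i$ has cohomogeneity one.

We now go through the groups acting transitively on spheres \cite[7.13]{besse}. We look for nontrivial irreducible submodules of $\so(\m_i)$ of dimension less than $\dim\m_i$.

For $\SO(n)$ with $n\ne4$ there are none. For ${\rm G}_2$, $\Spin(7)$ and $\Spin(9)$ the summands have dimensions $14+7$, $21+7$ and $36+84$, so only $\Spin(7)$ contributes. For $\SU(n)$ and $\U(n)$ with $n\ge3$ we have $\so(2n)=\R\oplus\su(n)\oplus\Lambda^2\C^n$. Only $\SU(4)$ contributes, with $\Lambda^2\C^4=\R^6\oplus\R^6$.

It remains to consider $\Sp(n)\cdot T$ with $T=\{1\}$, $\U(1)$ or $\Sp(1)$. This includes $\SU(2)$, $\U(2)$ and $\SO(4)$. We have
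$$
\so(4n)=\fsp(n)\oplus\fsp(1)\oplus(\Lambda^2_0\otimes\fsp(1)),\qquad\dim\Lambda_0^2=2n^2-n-1 .
$$
The submodules of $\fsp(1)$ give the first two rows. There are two further candidates. One is $\R^5$ for $n=2$. But then $K_z^0$ acts as $(\Sp(1)\times\Sp(1))\cdot T$, which is reducible on~$\qH^2$. The other is $\fsp(n)$ for $n=1$. Then $K_z^0$ acts as $\U(1)\cdot T$, which is transitive on $S^3$ only for $T=\Sp(1)$. This is the second row with the factors interchanged.

Targets have dimension divisible by four and sources do not. Two sources of one target are inequivalent. By the decompositions above they could therefore only be the two simple ideals of $\so(4)$. These commute, but Lemma~\ref{inv} applied to $\la J_zx,J'_wx\ra$ shows that $J_z$ and $J_w'$ anticommute. Finally, two targets of a source of dimension $6$ or $7$ would both be the real spin module of the quotient $\so(\m_j)$ of $\fk$, hence equivalent.
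\end{proof}

\section{Polar isotropy and the structure of the Lie algebra}\label{structure}

From now on $M=G/K$ has polar isotropy representation. The Killing form $B$ of $\g$ is negative definite on~$\fk$. We identify $T_oM$ with the $B$-orthogonal complement $\m$ of $\fk$ and decompose it as above. The summands are mutually orthogonal for both $B$ and $\la\cdot,\cdot\ra$. For $i\ge1$ we have $B=b_i\la\cdot,\cdot\ra$ on $\m_i$. Call $\m_i$ \emph{curved} if $b_i\ne0$ and \emph{flat} if $b_i=0$. Let $\fp$ be the sum of the curved summands and $\fv$ the sum of the flat ones.

\begin{lemma}\label{brackets}
Let $i,j\ge1$ be distinct.
\begin{enumerate}
\item $\m_0$ is a subalgebra, and it acts on $\m_i$ by elements of $\End_K(\m_i)$.
\item If $j\to i$, then $\m_j$ acts on $\m_i$ by skew-symmetric maps. If neither $j\to i$ nor $i\to j$, then $[\m_i,\m_j]=0$.
\item The $\m_j$-component of $[\m_i,\m_i]$ vanishes unless $j\to i$.
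\end{enumerate}
\end{lemma}

\begin{proof}
For $A\in\fk$ we have $B([x,y],A)=B(x,[y,A])$. Hence $[\m_0,\m_0]$ and all brackets of distinct summands lie in~$\m$. Now (1) follows from Schur's Lemma. By Lemma~\ref{inv}, $[\m_i,\m_j]\subseteq\m_i\oplus\m_j$, and $\la[z,x],x\ra=0$ for $z\in\m_j$, $x\in\m_i$. So a nonzero $\m_i$-component requires $j\to i$, which excludes $i\to j$. This gives~(2). Part (3) holds by definition.
\end{proof}

We say that $\m_j$ and $\m_i$ are \emph{linked} if $j\to i$ and $[\m_i,\m_i]$ has a nonzero $\m_j$-component. By Proposition~\ref{cliff} the summands $\m_1,\dots,\m_r$ are partitioned into \emph{stars}. A star is either one unlinked summand, or a source together with all targets linked to it.

Recall that, for any Lie algebra $\g'$, the ideal $[\g',\rad\g']$ acts nilpotently in every finite-dimensional representation and lies in the kernel of every trace form.

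\begin{lemma}\label{ideal}
Let $\g'$ be a subalgebra which is the sum of $\fk\oplus\m_0$ and some of the other summands. Let $\m_i\subset\g'$ be curved and let $\fh$ be the sum of $\fk$ and the remaining summands of $\g'$. Assume $[\fh,\m_i]\subseteq\m_i$. Then:
\begin{enumerate}
\item $\fa_i=\m_i+[\m_i,\m_i]$ is a semisimple ideal of $\g'$.
\item $\fu_i=\fa_i\cap\fh$ acts faithfully on $\m_i$ by skew-symmetric maps, and $\fh$ is the direct sum of $\fu_i$ and an ideal acting trivially on~$\m_i$.
\item $(\fa_i,\fu_i)$ is an irreducible symmetric pair, $(\g_2,\su(3))$ or $(\spin(7),\g_2)$. Its isotropy representation has the same orbits as~$K_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\fh$ is the $B$-orthogonal complement of $\m_i$ in $\g'$, so invariance of $B$ shows that it is a subalgebra. The Jacobi identity shows that $\fa_i$ is an ideal.

The radical $\mathfrak z$ of $\fa_i$ is a solvable ideal of~$\g'$. Hence $[\fk,\mathfrak z]$ lies in the kernel of $B|_{\g'}$, and so in $\m_0\oplus\fv$. Thus $\mathfrak z$ contains no $K$-module equivalent to~$\m_i$. It follows that $\mathfrak z\subseteq\fh$ and $[\mathfrak z,\m_i]\subseteq\mathfrak z\cap\m_i=0$. Since $\m_i$ generates $\fa_i$, the radical is central and $\fa_i=\mathfrak z\oplus[\fa_i,\fa_i]$. The equivariant projection of $\m_i$ to $\mathfrak z$ vanishes, so $\mathfrak z=0$. This proves~(1).

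Now $\g'$ is the direct sum of $\fa_i$ and its centralizer. The centralizer is $B$-orthogonal to $\fa_i=[\fa_i,\fa_i]$, so it lies in~$\fh$. An element of $\fu_i$ acting trivially on $\m_i$ is central in $\fa_i$, hence zero. Skew-symmetry follows from $b_i\ne0$. This proves~(2).

If $\m_i$ has cohomogeneity one, the claim about orbits is clear. Otherwise $\m_i$ is not a target. Then $\fu_i$ has the same image in $\so(\m_i)$ as $\fk\oplus\m_0$, and by (P2) this image lies between $\fk_i$ and $\fk_i^*$. So $(\fa_i,\fu_i)$ is an effective isotropy irreducible pair with polar isotropy representation. If it is not symmetric, then $\fa_i$ is compact and simple by~\cite{wolf}. By~\cite{kp} (see also \cite[Theorems 2.1 and 2.3]{ddk}), the only non-symmetric pairs with compact simple $\fa_i$ and irreducible polar isotropy representation are the two named in~(3).
\end{proof}

Put $\fn=[\g,\rad\g]$. The kernel of $B$ is a solvable ideal containing $\fv$, so $\fv=[\fk,\fv]\subseteq\fn$. Since $\fn\subseteq\ker B\subseteq\m_0\oplus\fv$, we get
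$$
\fn=\fn_0\oplus\fv,\qquad\fn_0=\fn\cap\m_0 .
$$

\begin{lemma}\label{flat}
\begin{enumerate}
\item $\fn_0$ commutes with every $\m_i$, $i\ge1$, and a flat source commutes with its targets.
\item If $\m_i$ is flat, then $[\m_i,\m_i]$ has no $\m_i$-component. A linked flat source is abelian.
\item Linked summands are both flat or both curved.
\item Two curved summands are linked if and only if they do not commute.
\item If a curved source $\m_j$ acts nontrivially on a flat target $\m_i$, then $\m_i$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nilpotent endomorphism vanishes if it is skew-symmetric or belongs to the division algebra $\End_K(\m_i)$.

(3) Let $j\to i$ be linked. If $\m_i$ is flat, then $[\m_i,\m_i]\subseteq\fn$, so $\m_j$ is flat. Suppose $\m_i$ is curved and $\m_j$ is flat. As $\m_i$ is not a source, Lemma~\ref{ideal} applies with $\g'=\g$. Thus $[\fa_i,\fn]\subseteq\fa_i\cap\fn=0$.

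Because of the link, $\fa_i$ contains a submodule $\{z+\theta(z)\mid z\in\m_j\}$ with $\theta\colon\m_j\to\fk$ equivariant. On $\fn$ the map $\ad\,\theta(z)=-\ad\,z$ is both semisimple and nilpotent, hence zero. So the ideal $\theta(\m_j)$ of $\fk$ acts trivially on $\m_j$, and by equivariance on itself. It is therefore central in $\fk$, which forces $\theta=0$. Then $\m_j\subseteq\fa_i\cap\fn$, a contradiction.

(2) The submodule $[\m_i,\m_i]$ of $\fn$ is the sum of its components. It does not contain $\m_i$, because $\fn$ is nilpotent. A linked flat source $\m_j$ lies in $[\m_i,\m_i]$ for a flat target $\m_i$. It commutes with $\m_i$ by (1), hence with itself.

(4) For $j\to i$, $x,y\in\m_i$ and $z\in\m_j$, invariance of $B$ gives $b_j\la[x,y],z\ra=b_i\la[z,x],y\ra$.

(5) The only source of $\m_i$ is curved, so $[\m_i,\m_i]\subseteq\fn_0$. Moreover $[\m_j,\fn_0]=0$. For $X\in\m_0$ define $I\in\End_K(\m_i)$ by $\la Ix,y\ra=\la[x,y],X\ra$. By the Jacobi identity $I$ commutes with $J_z=\ad\,z|_{\m_i}$ for $z\in\m_j$. By Lemma~\ref{inv}, $\la J_zx,Ix\ra=0$, so $I$ also anticommutes with~$J_z$. Since $J_z$ is invertible for $z\neq0$, we get $I=0$.
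\end{proof}

It follows that every star is either curved or flat, and that
$$
\g_1=\fk\oplus\m_0\oplus\fp
$$
is a subalgebra. It normalizes each flat summand and acts on it conformally. Distinct curved stars commute, and so do distinct flat stars.

\section{The classification}\label{class}

\subsection{Curved stars}\label{curved}

Call a curved summand \emph{terminal} if it is not a linked source. For terminal $\m_i$, Lemma~\ref{ideal} applies with $\g'=\g_1$. The resulting ideals $\fa_i$ commute with each other, so their sum is direct.

\begin{proposition}\label{curvedprop}
A curved star generates a semisimple ideal $\fa_*$ of~$\g_1$. Put $\fu_*=\fa_*\cap(\fk\oplus\m_0)$. One of the following holds.
\begin{enumerate}
\item $[\fu_*,\fu_*]\subseteq\fk$, and $(\fa_*,\fu_*)$ is of type {\rm S1}, {\rm S3}, {\rm S4} or {\rm S5}, or is $(\g_2,\su(3))$ or $(\spin(7),\g_2)$.
\item The star is a single summand, $\fa_*=\fs_n$ and $\fu_*=\fsp(n)\oplus\fsp(1)$, with $\fsp(n)\subseteq\fk$ and $\fsp(1)\subseteq\m_0$.
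\end{enumerate}
\end{proposition}

\begin{proof}
For a single summand the pair is given by Lemma~\ref{ideal}. So let the star have a source $\m_j$ of dimension $d$, and let $\m_i$ be a linked target.

Apply Lemma~\ref{ideal} to $\m_j$ in the subalgebra $\g'=\fk\oplus\m_0\oplus\m_j$. We obtain an ideal $\fa_j$ of $\g'$ with $\fu_j=\so(d)$. So $\fa_j$ is $\so(d+1)$ or $\so(d,1)$. It acts nontrivially on $\m_i$ by skew-symmetric maps, and hence $\fa_j=\so(d+1)$.

The algebra $\fu_i$ is an ideal of $\g'$, complementary to the kernel of the action of $\g'$ on~$\m_i$. Therefore each simple ideal of $\fa_j$ which acts nontrivially on $\m_i$ lies in~$\fu_i$. As the sum of the terminal $\fa_i$ is direct, there are at most two linked targets if $d=3$, and only one otherwise.

The image of $\fu_i$ in $\so(\m_i)$ is spanned by $\fk_i+J(\m_j)$, where $J=\ad$, and by skew-symmetric elements of $\End_K(\m_i)$. We use the table in Proposition~\ref{cliff}.

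If $d=6$, then $\dim\fu_i$ is $21$ or $22$. The isotropy algebras of the eight-dimensional symmetric spaces of rank one have dimension $28$, $16$ or $13$. This contradicts Lemma~\ref{ideal}(3).

If $d=7$, then $\fu_i=\fa_j=\so(8)$ and $\fu_*=\fu_j$. This is S5.

If $d=2$ or $3$, then $\fu_i=\fsp(n)\oplus\fsp(1)$ and $\fa_i=\fs_n$. The image of $\fa_j$ in $\so(\m_i)$ is generated by $J(\m_j)$, so $\fa_j\cap\fu_i=\fsp(1)$. The ideal $\fsp(n)$ commutes with~$\fa_j$. Hence it is $B$-orthogonal to $\m_j$ and lies in $\fk\oplus\m_0$. For $d=2$ we have $\fa_j=\fsp(1)$ and $\fu_j=\fu(1)$, which gives S3. For $d=3$ we have $\fa_j=\fsp(1)\oplus\fsp(1)$ with $\fu_j$ diagonal. This gives S4, with $m=0$ if there is only one linked target.

In every case $\fa_*$ is semisimple. It is normalized by $\fk\oplus\m_0$ and commutes with the other curved stars, so it is an ideal of~$\g_1$. Thus $\fu_*$ is an ideal of the Lie algebra direct sum $\fk\oplus\m_0$, and each of its simple ideals lies in $\fk$ or in~$\m_0$.

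Suppose one lies in~$\m_0$. It acts faithfully on the star, so $\End_K(\m_i)=\qH$ for some summand $\m_i$ of the star. By (P2) and the list of transitive actions on spheres, $K_i=\Sp(n)$ acting on~$\qH^n$. Then $\m_i$ is neither a source nor a target, $\fu_i=\fsp(n)\oplus\fsp(1)$, and (2) holds.
\end{proof}

Let $\fa$ be the sum of the ideals $\fa_*$, and let $\fc$ be its centralizer in~$\g_1$. Then $\g_1=\fa\oplus\fc$. Since $B(\fc,\fp)=0$, we have $\fc\subseteq\fk\oplus\m_0$. Let $\fq$ be the sum of the ideals $\fsp(1)\subseteq\m_0$ arising in case~(2). Splitting off $\fq$, we define ideals $\fu$ and $\fl$ of $\fk\oplus\m_0$ by
\begin{equation}\label{split}
\fa\cap(\fk\oplus\m_0)=\fu\oplus\fq,\qquad\m_0=\fl\oplus\fq;\qquad\text{then}\quad\fk\oplus\fl=\fu\oplus\fc .
\end{equation}
The pair $(\fa,\fu)$ is a direct sum of semisimple blocks and of copies of $(\g_2,\su(3))$ and $(\spin(7),\g_2)$. Case (2) contributes the blocks S2. The nilpotent ideal $\fn_0$ of $\g_1$ commutes with $\fa$, so
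\begin{equation}\label{n0}
\fn_0\subseteq\fc\cap\fl .
\end{equation}

\subsection{Flat stars}

For a nilpotent block we let $\delta\in D_b$ act on $W\oplus Z$ by $x+z\mapsto x\bar\delta+2\delta z$. This action commutes with~$K_b$.

\begin{proposition}\label{flatprop}
Each flat star can be identified with the space $W\oplus Z$ of a nilpotent block $b$, by a homothety on each summand, so that the following hold.
\begin{enumerate}
\item On each $W_a$ the bracket is $\varepsilon_a\omega+\beta_a\circ\omega'$ for a linear map $\beta_a\colon Z'\to\fn_0$. All other brackets within the star vanish.
\item $\g_1$ acts on the star through $\fk_b\oplus D_b$, and $\fk+\fa$ acts through~$\fk_b$.
\end{enumerate}
\end{proposition}

\begin{proof}
If the star is one abelian summand, take type N1. Then (2) holds because $\g_1$ acts conformally and $\fa$ is semisimple. In all other cases $\fp$, and hence $\fa$, acts trivially on the star. This follows from Lemma~\ref{flat}(1), (5) and the uniqueness of sources.

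Suppose the star is one non-abelian summand~$\m_i$. Then $[\m_i,\m_i]\subseteq\fn_0$, so $\m_i$ carries a nonzero invariant two-form. Thus $\F=\End_K(\m_i)$ is $\C$ or $\qH$, and $\m_i=\F^n$. The invariant two-forms are
$$
\la xq,y\ra=\la q,\Ima(x^*y)\ra,\qquad q\in\Ima\F .
$$
This gives (1) with type N2 or N3. Part (2) holds since $K_i\subseteq K_b$ and $\End_K(\m_i)\subseteq\fk_b\oplus D_b$.

Now suppose the star has a source~$\m_j$. Identify it isometrically with the space $Z$ of type N4, N5, N6 or N7, according to its dimension. For each linked target $\m_i$ define $J$ by $\la J_zx,y\ra=\la[x,y],z\ra$. After rescaling the scalar product of $\m_i$, Proposition~\ref{cliff} makes $\m_i$ a Clifford module over~$Z$. For $\dim Z=3$ or $7$ the volume element is a symmetric involution commuting with $K$, hence $\pm1$. By the classification of real Clifford modules we may therefore assume $\m_i=\F^{n_a}$ and $J_zx=\varepsilon_axz$. So the $Z$-component of the bracket is $\varepsilon_a\omega$.

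Consider the orthogonal maps which preserve this component and each summand. The identity component of this group is generated by $\Spin(Z)$ and by maps commuting with all $J_z$, so it is $K_b$ (cf.~\cite{riehm}). In particular $K$ acts through~$K_b$. By Proposition~\ref{cliff} the two groups have the same image on each target. Hence the $K$-invariant two-forms on a target are $\la xq,y\ra$ with $q\in Z'$. Together with Lemma~\ref{flat} this gives~(1).

Finally, $X\in\m_0$ acts on each summand as a real scalar plus a skew-symmetric map, and $\exp(t\,\ad X)$ preserves each tensor $\omega\colon\Lambda^2W_a\to Z$. Comparing norms of these tensors shows that the scalar on $Z$ is twice the scalar on each~$W_a$. So the scalar part lies in~$D_b$. The skew-symmetric part then also preserves $\omega$ and lies in~$\fk_b$.
\end{proof}

\subsection{Assembling the blocks}

\begin{proof}[Proof of Theorem~\ref{main}]
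We start with the converse. In $\fr$ the Jacobi identity for two elements of $\fl$ and one of a block is (M1). For one element of $\fl$ and two of $W_a$ it follows from (M2). For three elements of blocks it holds because $Z$ and the images of the $\beta_a$ commute with all blocks. The algebra $\fk_N$ acts by derivations and $\varphi(\fu)$ is central in~$\fr$. So $\hat\g$ is a Lie algebra and $\hat\fk\cong\fu\oplus\fk_N$ is a subalgebra.

The isotropy representation is the sum of a trivial module and the outer direct sum of the representations of the blocks. Those of type S1 are polar. For every other block the group is transitive on the product of the unit spheres in the nontrivial summands, so these are polar too. For S5, N6 and N7, this transitivity holds because $\Spin(6)$ and $\Spin(5)$ are transitive on~$S^7$.

Now let $G/K$ have polar isotropy representation. Take $\fa$, $\fu$, $\fl$ from \eqref{split}, and the nilpotent blocks and the maps $\beta_a$ from Proposition~\ref{flatprop}. For the moment we admit $(\g_2,\su(3))$ and $(\spin(7),\g_2)$ as blocks. The action of $\g_1$ on $\fv$ is the sum of two commuting homomorphisms
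$$
\alpha\colon\g_1\to\fk_N,\qquad\rho\colon\g_1\to\bigoplus_bD_b,\qquad\text{with }\rho(\fk+\fa)=0 .
$$
Let the maps $\lambda$ be the components of $\rho|_\fl$. Let ${\rm pr}\colon\fk\oplus\fl\to\fl$ be the projection, and put $\varphi={\rm pr}|_\fu$.

Condition (M1) is clear. The maps $\beta_a$ take values in $\fl$ by \eqref{n0}. Condition (M2) is the Jacobi identity of $\g$, since $\omega'$ is $\fk_b$-invariant. Condition (M3) holds because $[\fu,\fu]\subseteq\fk$ and the center of $\fu$ is central in $\fu\oplus\fc=\fk\oplus\fl$. Finally, $\rho$ vanishes on $\fn_0$ by Lemma~\ref{flat}(1), and on $\varphi(\fu)\subseteq\fk+\fa$. So these data define a pair $(\hat\g,\hat\fk)$.

Define $\Phi\colon\g=\fa\oplus\fc\oplus\fv\to\hat\g$ by
$$
\Phi(X+Y+v)=X+\alpha(X+Y)+{\rm pr}(Y)+v .
$$
On $\g_1$ this is a sum of homomorphisms into the commuting subalgebras $\fa$, $\fk_N$ and~$\fl$. It preserves the brackets $[\g_1,\fv]$ because $\rho(X+Y)=\rho({\rm pr}\,Y)$. It preserves the brackets $[\fv,\fv]$ because it is the identity on $\fn_0$, by \eqref{n0} and Lemma~\ref{flat}(1). So $\Phi$ is a homomorphism.

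For $U+Y\in\fu\oplus\fc=\fk\oplus\fl$ we have
$$
\Phi(U+Y)=\big(U-\varphi(U)\big)+\alpha(U+Y)+{\rm pr}(U+Y)\equiv{\rm pr}(U+Y)\pmod{\hat\fk}.
$$
Also $\Phi(X)\equiv X$ for $X\in\fq\oplus\fp\oplus\fv$. Therefore $\Phi(\fk)\subseteq\hat\fk$, and $\Phi$ induces an isomorphism $\m\to\hat\g/\hat\fk$. Under this isomorphism $\hat\fk$ acts trivially on $\m_0$ and skew-symmetrically on each~$\m_i$. So the scalar product is $\hat\fk$-invariant, and $\fk$ and $\hat\fk$ have the same invariant subspaces. All of this remains true after enlarging each $(\g_2,\su(3))$ to $(\so(7),\so(6))$ and each $(\spin(7),\g_2)$ to $(\so(8),\so(7))$, since $\varphi$ vanishes on these blocks.

The pair $(\hat\g,\hat\fk)$ with this scalar product defines a locally homogeneous Riemannian manifold, and $\Phi$ induces a local isometry from $M$ to it near~$o$. Thus $\hat\g$ is realized by Killing fields near~$o$. Local Killing fields on a simply connected analytic Riemannian manifold extend globally~\cite{nomizu}, and here they are complete because $M$ is. Hence $\hat G$ acts isometrically on $M$, and its image contains~$G$. The stabilizer of $o$ is closed and has Lie algebra~$\hat\fk$. It is connected because $M$ is simply connected. So it equals $\hat K$, and $M=\hat G/\hat K$.
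\end{proof}

\begin{proof}[Proof of Corollary~\ref{nofix}]
Here $\fl=0$ and there is no block S2. So $(\hat\g,\hat\fk)$ is the direct sum of the pairs belonging to the blocks, and $M$ is the corresponding Riemannian product. Hence there is only one block. The types N1, N2 and N3 give Euclidean spaces of dimension at least two, which are reducible.
\end{proof}

\begin{remark}\label{closed}
Let $A$ and $R$ be the simply connected groups of $\fa$ and $\fr$, and let $H\subset A$ be the closed connected subgroup with Lie algebra~$\fu$. The map $-\varphi$ integrates to a homomorphism from the universal cover of $H$ to the center of~$R$. The image $\Gamma$ of $\pi_1(H)$ equals $\hat K\cap R$. Then $\hat K$ is closed if and only if $\Gamma$ is discrete. Indeed, a closed countable subgroup is discrete. Conversely, if $\Gamma$ is discrete, then $\hat K\cap(A\times R)$ is the preimage of the graph of a continuous map $H\to R/\Gamma$.
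\end{remark}

\begin{remark}\label{cohtwo}
Let $M$ be de~Rham irreducible, and let $K$ be nontrivial with cohomogeneity two. If $\m_0=0$, Corollary~\ref{nofix} applies, with $m=0$ in S4 and $s=1$ in N4 and N5. Otherwise $\fl=\R$ and there is one block, with one summand. Then $\lambda\ne0$ gives real hyperbolic space, and $\beta\ne0$ gives a Heisenberg group. The case $\varphi\ne0$ gives $\SU(n+1)/\SU(n)$ or the universal cover of $\SU(n,1)/\SU(n)$.

This is the list of \cite[Theorem 1.1]{ks} without its four entries of the form $(G_1\ltimes V)/K$ with $G_1$ compact. Those can be omitted, because all their invariant metrics are product metrics on $G_1/K\times V$.
\end{remark}

\section{Polar isotropy actions}\label{polaraction}

Assume now that $K$ acts polarly on~$M$. Sections are totally geodesic, and their tangent spaces are sections of the slice representations (\cite{pt}; see also \cite[Section 1.1]{gorodski}). In particular the isotropy representation is polar, and we keep the notation above.

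Extend $\la\cdot,\cdot\ra$ to $\g$ with kernel $\fk$, and put
$$
\Omega_Y(u,w)=\la[u,Y],w\ra+\la[u,w],Y\ra+\la u,[Y,w]\ra,\qquad Y\in\g,\ u,w\in\m .
$$
By \cite[7.28]{besse} this equals $-2\la\nabla_uY^*,w\ra$, where $Y^*$ is the Killing field of~$Y$.

\begin{lemma}\label{crit}
Let $g\in G$ and $\fk'=\Ad(g^{-1})\fk$. Suppose $u,w\in\m$ are orthogonal to $\fk'$ and $[\fk\cap\fk',u]=0$. Then $\Omega_Y(u,w)=0$ for all $Y\in\fk'$.
\end{lemma}

\begin{proof}
The group $g^{-1}Kg$ acts polarly, and $u,w$ are normal to its orbit through~$o$. Some section $\Sigma$ through $o$ is tangent to~$w$. The vector $u$ is orthogonal to all orbits of the slice representation, so it also lies in $T_o\Sigma$. The field $Y^*$ is normal to the totally geodesic submanifold $\Sigma$. Hence $\la\nabla_uY^*,w\ra=0$.
\end{proof}

We shall apply this in two situations.
\begin{enumerate}[(A)]
\item $V$ is a flat summand which is not a linked source, and $\g'=\g$.
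\item $V$ is the sum of the terminal curved summands $\m_i$ with $\fu_i\not\subseteq\fk$, and $\g'=\g_1$.
\end{enumerate}
Write $\g'=\fh\oplus V$ and $\fh=\fk\oplus\ff$, where $\ff$ is the sum of the other summands of $\m$ in~$\g'$.

In both cases $[\fh,\fh]\subseteq\fh$, $[\fh,V]\subseteq V$ and $[V,V]\subseteq\fh$. These relations follow from Lemmas \ref{brackets} and~\ref{flat}, once we know in case (B) that $[\m_i,\m_i]$ has no $\m_i$-component. If $\m_i$ is a target, this holds because $-1\in K_i$. Otherwise $\fu_i$ is not simple, by Proposition~\ref{curvedprop}. Then $(\fa_i,\fu_i)$ is symmetric, and its Cartan complement is the only invariant complement of~$\fu_i$.

For $x\in V$ define $P\colon V\to\ff$ and $C\colon V\to V$ by
$$
Pe=[x,e]_\ff,\qquad Ce=[x,[x,e]] .
$$
In case (A), $\fh$ acts conformally on $V$ and $[V,V]$ acts trivially, so $C=0$. In case (B), $\fh$ acts skew-symmetrically. Moreover $C$ preserves each summand and is $B$-symmetric, hence symmetric.

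\begin{lemma}\label{third}
The image of the adjoint $P^*$ lies in $[\fk,x]$, and
\begin{equation}\label{key}
PCe+PP^*Pe=0\qquad\text{for all }e\in[\fk,x].
\end{equation}
In particular,
\begin{equation}\label{norm}
|Pe|^2=-\la Ce,e\ra\qquad\text{for all }e\in(\ker P)^\perp .
\end{equation}
\end{lemma}

\begin{proof}
For $X\in\ff$ we have $P^*X=J_Xx$, where $J_X$ is skew-symmetric and preserves each $\m_i\subseteq V$. If $\m_i$ has cohomogeneity one, then $J_Xx_i\in[\fk,x_i]$. Otherwise $\m_i$ is not a target, so $J_X|_{\m_i}$ commutes with $K$, and (P2) gives the same conclusion. The first claim now follows from (P1).

Let $A\in\fk$ and $e=[A,x]$. Then
\begin{equation}\label{Y}
Y=\Ad(\exp(-tx))A=Y_0+Y_1,\quad Y_0=A-[x,\tau e]\in\fh,\quad Y_1=\sigma e\in V,
\end{equation}
where
$$
\sigma=t+\tfrac{t^3}{6}C+\cdots,\qquad\tau=\tfrac{t^2}{2}+\tfrac{t^4}{24}C+\cdots .
$$
Let $t\ne0$ be small, so that $\sigma$ is invertible, and let $\fk'=\Ad(\exp(-tx))\fk$. Then $\fk\cap\fk'$ is the stabilizer of $x$ in~$\fk$. Since $Cx=0$ and $e\perp x$, the vector $x$ is orthogonal to~$\fk'$. For $X\in\ff$ put
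\begin{equation}\label{y}
y=\sigma^{-1}\tau P^*X=\big(\tfrac t2-\tfrac{t^3}{24}C\big)P^*X+O(t^5).
\end{equation}
By \eqref{Y}, $X+y$ is orthogonal to $\fk'$ as well. Lemma~\ref{crit} gives $\Omega_Y(x,X+y)=0$.

In this expression the terms $\la[x,X],Y_1\ra$ and $\la x,[Y_1,X]\ra$ cancel, because $\ad X$ is conformal on $V$ and $Y_1\perp x$. The map $\ad Y_0$ is skew-symmetric on $V$, and $[x,Y_0]=-e-C\tau e$. We are left with
\begin{align*}
0&=2\la[x,Y_0],y\ra+\la PY_1,X\ra+\la Py,Y_0\ra\\
&=-\big\la(t+\tfrac{5t^3}{12}C)e,P^*X\big\ra+\big\la(t+\tfrac{t^3}{6}C)e,P^*X\big\ra-\tfrac{t^3}{4}\la PP^*X,Pe\ra+O(t^5)\\
&=-\tfrac{t^3}{4}\la PCe+PP^*Pe,X\ra+O(t^5).
\end{align*}
This proves \eqref{key}. To get \eqref{norm}, write $e=P^*X$ and pair \eqref{key} with~$X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{action}]
The argument has four steps.

\medskip\noindent{\bf1.} \emph{$M$ is a multiply warped product.}
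In case (A), \eqref{norm} gives $P=0$ for every $x$. Hence $[V,V]\subseteq\fk\cap\fn=0$. So no flat summands are linked, and $\fv$ is an abelian ideal.

The universal cover of $G$ is therefore $G_1\ltimes\fv$, where $G_1$ has Lie algebra~$\g_1$. Thus $M=M_1\times\fv$ as a manifold, and $M_1=G_1\cdot o$ is simply connected. An element $g\in G_1$ acts on a flat summand $\m_i$ as $e^{\chi_i(g)}$ times an orthogonal map. The homomorphisms $\chi_i$ descend to functions on~$M_1$. The metric $g_{M_1}+\sum e^{-2\chi_i}|dx_i|^2$ is invariant and agrees with the given one at $o$, so the two are equal.

\medskip\noindent{\bf2.} \emph{Let $\fa'$ be the sum of the ideals $\fa_i$ with $\m_i$ terminal. The orbit of $\fa'$ through $o$ is locally symmetric.}
The orbit of $\fa_i$ has tangent space $\m_i\oplus\ff_i$, where $\ff_i$ is the projection of $\fu_i$ to~$\m$. If $\fu_i\subseteq\fk$, then $\ff_i=0$. In that case the orbit is locally symmetric by Lemma~\ref{ideal}(3), the two exceptional pairs giving round spheres.

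Otherwise we use case (B) with $x\in\m_i$. The operator $-C$ on $\m_i$ is the Jacobi operator of the symmetric pair $(\fa_i,\fu_i)$. Since $P\ne0$ for some $x$, this pair is of compact type by \eqref{norm}.

Suppose first that $\m_i$ is unlinked and falls under case (1) of Proposition~\ref{curvedprop}. Then the pair is Hermitian, with complex structure $I$, and $\fa_i\cap\fk=[\fu_i,\fu_i]$. So $Pe=\la Ix,e\ra\zeta$ for a fixed $\zeta\ne0$. Now \eqref{norm} with $e=Ix$ says that the holomorphic sectional curvature is constant.

Together with the other cases of Proposition~\ref{curvedprop}, this shows that $\fa_i\cap\fk\subset\fu_i\subset\fa_i$ is the triple of one of the Hopf fibrations
$$
S^{2n+1}\to\C P^n,\quad S^{4n+3}\to\qH P^n,\quad\C P^{2n+1}\to\qH P^n,\quad S^{15}\to S^8 .
$$
For these, $P\colon\m_i\to\ff_i$ is onto for $x\ne0$, and its kernel does not depend on the metric. Hence \eqref{norm} determines the scalar product on $\ff_i$ from the one on~$\m_i$.

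The symmetric metric of the total space satisfies \eqref{norm}. To see this, normalize the base to have maximal curvature~$4$, and take unit vectors $x$ and $e\perp\ker P$. They span a plane of curvature $4$ in the base and $1$ in the total space, so O'Neill's formula gives $|Pe|^2=4$. Therefore the orbit of $\fa_i$ carries the symmetric metric.

Next let $\m_i,\m_j\subseteq V$ be distinct. Let $P_i,P_j$ be the operators belonging to $x_i\in\m_i$ and $x_j\in\m_j$, and let $e\in[\fk,x_i]$. Subtracting \eqref{key} for $x_i$ from \eqref{key} for $x_i+x_j$ gives $P_jP_j^*P_ie=0$, hence $P_j^*P_ie=0$. By Lemma~\ref{third} the vectors $P_ie$ fill the image of~$P_i$. As $x_i$ varies, these images span $\ff_i$. So $\ff_i\perp\ff_j$.

The commuting ideals $\fa_i$ thus have mutually orthogonal orbits at~$o$. Hence the orbit of $\fa'$ is locally their Riemannian product.

\medskip\noindent{\bf3.} \emph{The orbits of $\fa'$ form a parallel foliation of $M_1$.}
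Let $E\subseteq\m_0\oplus\fp$ be the projection of~$\fa'$. It is a $K$-submodule containing all terminal summands and all linked curved sources. So its orthogonal complement $E^\perp$ in $\m_0\oplus\fp$ lies in~$\m_0$. Fix $X\in E^\perp$. We claim that $\Omega_Y(X,\cdot)$ vanishes on $\m_0\oplus\fp$ for all $Y\in\fk+\fa'$.

For $Y\in\fk$ this holds because $X$ is fixed by~$K$. Let $Y$ lie in a terminal summand~$\m_i$. The third term of $\Omega_Y(X,w)$ vanishes since $[Y,w]\in\fa'$. The first two cancel, because $\ad X$ preserves all summands and is skew-symmetric on~$\m_i$.

It remains to treat $Y\in\fu_i$ for $\m_i\subseteq V$, with $V$ as in~(B). The Cartan relations give $\Omega_Y(X,V)=0$. Let $x\in\m_i$ and $X'\in\ff$, and define $y'$ from $X'$ by \eqref{y}. The vector $X$ is fixed by $K$ and is orthogonal to $\fk'\subseteq\fk+\fa'$. So Lemma~\ref{crit} applies to $X$ and $X'+y'$. By \eqref{Y} and the cases already treated, it reduces to $\Omega_{[x,\tau e]}(X,X')=0$. Dividing by $t^2$ and letting $t\to0$ gives
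$$
\Omega_{[x,e]}(X,X')=0\qquad\text{for }e\in[\fk,x].
$$
By Lemma~\ref{ideal}(3), $[\fk,x]=[\fu_i,x]$, and the orthogonal complement of this space in $\m_i$ commutes with~$x$. So these brackets $[x,e]$ span $[\m_i,\m_i]=\fu_i$, and the claim follows.

The claim says that $\nabla_wY^*\in E$ for all $Y\in\fa'$ and $w\in T_oM_1$, where $\nabla$ now denotes the connection of~$M_1$. Since $\fa'$ is an ideal of $\g_1$, the corresponding statement holds at every point. So the distribution spanned by these Killing fields is parallel.

\medskip\noindent{\bf4.} \emph{Conclusion.}
By de~Rham's theorem $M_1=S\times L$, where $S$ is the orbit of~$\fa'$. It is simply connected, hence symmetric by Step~2.

The group $G_1$ acts transitively on~$L$. The stabilizer is connected and has Lie algebra $\fk+\fa'$. It acts trivially on $L$, since $\fa'$ preserves every leaf and $\fk$ acts trivially on~$E^\perp$. So $L$ is a quotient group of $G_1$ with a left invariant metric. The $\chi_i$ vanish on the stabilizer and descend to~$L$. This proves \eqref{warp}.

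Conversely, let $G_S$ be the connected isometry group of~$S$. The group
$$
G_S\times\Big(\big(L\times\textstyle\prod\SO(d_i)\big)\ltimes\prod\R^{d_i}\Big),
$$
in which $L$ acts on $\R^{d_i}$ by $e^{\chi_i}$, acts transitively and isometrically on \eqref{warp}. A section for its isotropy action is the product of a maximal flat of $S$, the group $L$, and one line through the origin in each~$\R^{d_i}$.

If $K$ has no nonzero fixed vector, then $L$ is trivial and $M$ is symmetric. If $G$ is semisimple, then $\fv=0$ and $M=S\times L$. If moreover $K$ is nontrivial, then $S$ is not a point, and irreducibility gives $M=S$.
\end{proof}

\end{document}
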